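\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand\PLoI{\mathrm{PL}_+ I}
\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\gen[1]{\langle #1 \rangle}
\newcommand\supt{\operatorname{supt}}

\title[Embeddings preserve $F$-obstructions]
{A short proof that embeddings\\ preserve $F$-obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Hyde and Moore proved that every embedding into $\PLoI$ carries an
$F$-obstruction to an $F$-obstruction, and hence that no group containing one
embeds into Thompson's group $F$.
We give a short proof of their theorem.
It has two steps.
First, an $F$-obstruction has an orbital in which every compact interval is
crossed by one of its translates.
Second, the action on such an orbital reappears, through a monotone equivariant
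injection, in every faithful piecewise linear action of the group.
The second step also yields Hyde and Moore's dichotomy theorem for subgroups of $\PLoI$.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the following question:
\emph{Why should a rotation number attached to two piecewise linear maps survive
an abstract embedding of the group which they generate?}
Here $\PLoI$ is the group of increasing piecewise linear homeomorphisms of
$I:=[0,1]$ with finitely many breakpoints, acting on the right.
Its elements with dyadic breakpoints and with slopes in $2^{\Z}$ form Thompson's group $F$.
Hyde and Moore \cite{HM} discovered that irrational rotation numbers do survive.
They deduced that Cleary's group $F_\tau$ does not embed into $F$,
and recovered Lodha's theorem \cite{Lodha} that Stein's groups $F_{p,q}$ do not either.
Our purpose is to give a simpler proof of their main result.

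\subsection{The obstruction theorem}

Let $f,g \in \PLoI$ and $s \in I$ satisfy
\begin{equation} \label{config}
s < sf \leq sg < sfg = sgf.
\end{equation}
Gluing the ends of $[s,sg]$ produces a circle, with points indexed by $[s,sg)$, and
\begin{equation} \label{gamma}
x\gamma :=
\begin{cases}
xf & \textrm{ if } xf < sg \\
xfg^{-1} & \textrm{ otherwise}
\end{cases}
\end{equation}
defines a piecewise linear homeomorphism of this circle.
Call $s$ a \emph{witness} for $(f,g)$ if \eqref{config} holds and the rotation
number of $\gamma$ is irrational.
The pair $(f,g)$ is an \emph{$F$-obstruction} if either $(f,g)$ or $(f^{-1},g^{-1})$
has a witness.
This is the definition of \cite{HM}, whose second clause says precisely that
$sfg$ is a witness for $(f^{-1},g^{-1})$.

\begin{thm}[Hyde--Moore] \label{main}
Every monomorphism $\phi : \gen{f,g} \to \PLoI$ defined on the group generated by an
$F$-obstruction $(f,g)$ sends $(f,g)$ to an $F$-obstruction.
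Consequently no subgroup of $\PLoI$ containing an $F$-obstruction embeds into $F$.
\end{thm}

\subsection{A rigidity theorem for crossing orbitals}

An \emph{orbital} of $G \leq \PLoI$ is a component of the set of points moved by $G$.
We call an orbital $J$ \emph{crossing} if for all $a < b$ in $J$ there is an $h \in G$ with
$$a < ah < b < bh.$$
We will show that a witness for $(f,g)$ always lies in a crossing orbital of $\gen{f,g}$.
Theorem \ref{main} then follows quickly from the next result.

\begin{thm} \label{rigid}
Let $J$ be a crossing orbital of $G \leq \PLoI$ and let $\phi : G \to \PLoI$ be a
homomorphism whose kernel fixes $J$ pointwise.
Then there is a strictly monotone map $\chi : J \to I$ such that
$\chi(xh) = \chi(x)\phi(h)$ for all $x \in J$ and $h \in G$.
\end{thm}

To prove it, we take the elements of the commutator subgroup whose images
under $\phi$ are supported to the left of a point $t$, and look at their support in $J$.
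These open subsets of $J$ increase with $t$ and are permuted by $G$.
The crossing property prevents them from having a component with both endpoints in $J$.
For a suitable $t$ we are therefore left with an initial or final segment of $J$,
and its endpoint is matched with $t$.

\subsection{Relation to earlier work}

The outline of the argument is that of \cite{HM}: apply Denjoy's Theorem, build an
equivariant map, and use it to transport the rotation number.
In \cite{HM} the orbital is first shown to be \emph{resolvable}, which requires
constructing elements with prescribed supports.
The equivariant map then comes from a dichotomy theorem, whose proof constructs perfect
subgroups and minimizes the number of their orbitals.
Neither construction is needed here.
We do keep an idea from \cite[\S4]{HM}: in one of the two directions of time, the
group elements which follow an orbit of $\gamma$ do not shrink right-hand neighborhoods.
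In the linearizing coordinate this takes only a few lines to check.

The other close precedent is the work of Brum, Matte Bon, Rivas, and Triestino \cite{BMRT}.
In their language, $J$ is crossing exactly when it carries no invariant lamination.
Among other things, they prove rigidity for piecewise analytic actions of locally moving groups.
The idea that nested subgroups with one-sided supports lead either to a semiconjugacy
or to a lamination is taken from their work.
Here the subgroups are defined using the unknown action $\phi$ rather than the given one.
This lets us proceed without assuming that the action on $J$ is locally moving or faithful.

No result of \cite{HM} or \cite{BMRT} is used in the proofs.
We quote two classical theorems about circle homeomorphisms, both of which are also used in \cite{HM}.
They are stated in Section \ref{prelim:sec}.
Section \ref{F:sec} verifies that there are no $F$-obstructions in $F$.
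Section \ref{cross:sec} establishes the crossing property, and
Section \ref{rigid:sec} proves Theorem \ref{rigid}.
In Section \ref{main:sec} we deduce Theorem \ref{main} and, as a by-product,
the dichotomy theorem of \cite{HM}.

\section{Preliminaries} \label{prelim:sec}

We write $\supt(h)$ for the set of points moved by $h$, and $\supt A$ for the union of
the supports of the elements of a set $A$.
The commutator subgroup of $G$ is denoted $G'$.
A number is \emph{dyadic} if it lies in $\Z[\frac12]$.
Thompson's group $T$ is the group of orientation preserving piecewise linear
homeomorphisms of $\R/\Z$ which have dyadic breakpoints and whose pieces have the form
$x \mapsto 2^k x + d$ with $k \in \Z$ and $d$ dyadic.
The pieces of elements of $F$ also have this form.

\begin{thm}[Denjoy; see {\cite[Chapter VI]{Herman}}] \label{denjoy}
An orientation preserving piecewise linear homeomorphism of the circle with irrational
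rotation number is conjugate to a rotation by an orientation preserving homeomorphism.
\end{thm}

\begin{thm}[Ghys--Sergiescu \cite{GS}; see also \cite{Calegari}] \label{GS}
Rotation numbers of elements of $T$ are rational.
\end{thm}

Suppose that $f$, $g$, and $s$ satisfy \eqref{config}, and let $D$ be the orbital of
$\gen{g}$ containing $s$.
Then $D/\gen{g}$ is the circle on which $\gamma$ acts.
Since $f$ carries $[s,sg]$ onto $[sf,sfg] \subseteq D$, there is a unique homeomorphism
$\tilde f$ of $D$ which commutes with $g$ and agrees with $f$ on $[s,sg]$.
It is piecewise linear on compact intervals and is a lift of $\gamma$.
If the second clause of \eqref{gamma} is used $m_n$ times in computing $s\gamma^n$, then
$s\tilde f^n = s \gamma^n g^{m_n}$.
Hence the rotation number of $\gamma$ is $\lim m_n/n$ modulo $1$.

If $s$ is a witness, we can lift the conjugacy of Theorem \ref{denjoy}.
This gives an increasing homeomorphism $r \mapsto s_r$ from $\R$ onto $D$ and an irrational
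$\alpha$ such that $s_0 = s$, $s_r g = s_{r+1}$, and $s_r \tilde f = s_{r+\alpha}$.
By \eqref{config} we have $0 < \alpha < 1$. In particular
\begin{equation} \label{coords}
s_r g = s_{r+1} \quad (r \in \R), \qquad\qquad s_r f = s_{r+\alpha} \quad (0 \leq r \leq 1).
\end{equation}

We will also need two facts due to Brin and Squier.
The second is a weak form of their description of centralizers.
Both have short proofs, which we include.

\begin{lem}[see \cite{BS85}] \label{germ}
If $H \leq \PLoI$ fixes $u \in I$, then each element of $H'$ is the identity on a
neighborhood of $u$.
\end{lem}

\begin{proof}
Each one-sided slope at $u$ is a homomorphism from $H$ to an abelian group,
and so equals $1$ on $H'$.
\end{proof}

\begin{lem}[see \cite{BS01}] \label{nonabelian}
If $J$ is an orbital of $G \leq \PLoI$ in which every $G$-orbit is dense,
then $G'$ moves some point of $J$.
\end{lem}

\begin{proof}
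Suppose instead that the action on $J$ is abelian, and let $g \in G$ move a point of $J$.
The fixed points of $g$ in $J$ form a closed $G$-invariant proper subset, so there are none.
Define the \emph{jump} of a map at a point to be its right slope divided by its left slope.
For $x \in J$, let $\sigma(x)$ be the product of the jumps of $g$ at the points $xg^n$ $(n \in \Z)$.
The product of all jumps of $g$ in $J$ is the ratio of its slopes at the two ends of $J$.
This is not $1$, since one of these slopes is greater than $1$ and the other is less than $1$.
Thus $E := \{x \in J \mid \sigma(x) \neq 1\}$ is a nonempty finite union of
$\gen{g}$-orbits, and so is not dense in $J$.

Let $x \in J$ and $h \in G$, and take $n$ large.
By the chain rule, $\sigma(x)$ is the jump of $g^{2n}$ at $xg^{-n}$, and
$\sigma(xh)$ is the jump of $h^{-1}g^{2n}h$ at $xg^{-n}h$.
These are equal because neither $xg^{-n}$ nor $xg^n$ is a breakpoint of $h$.
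Hence $E$ is $G$-invariant, a contradiction.
\end{proof}

\section{There are no $F$-obstructions in $F$} \label{F:sec}

As in \cite[\S3]{HM}, this is a matter of reducing to Theorem \ref{GS}.

\begin{prop} \label{noF}
If $f,g \in F$, then $(f,g)$ has no witness.
\end{prop}

\begin{proof}
Suppose that $s$ is a witness. We first arrange for $s$ to be rational.
If it is not, then near $s$ the maps $fg$ and $gf$ are affine with rational coefficients.
Since they agree at the irrational point $s$, they agree near $s$.
It follows that $\tilde f = f$ on a neighborhood of $[s,sg]$.
Also $sf < sg$, as the rotation number is not $0$.
Thus every point close to $s$ satisfies \eqref{config} and gives rise to the same $D$
and $\tilde f$, and so is a witness.

Now conjugate by $x \mapsto qx$, where $q$ is the denominator of $s$.
The point $s$ becomes an integer, while $f$ and $g$ still have dyadic breakpoints and
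pieces of the form $x \mapsto 2^k x + d$ with $d$ dyadic.
Hence $sg$ and $sgf^{-1}$ are dyadic, and $\gamma$ consists of pieces of this form
defined on intervals with dyadic endpoints.
Cut $[s,sg]$ and $[0,1]$ into the same number of intervals whose lengths are powers of $2$,
and match these up affinely in order.
This conjugates $\gamma$ to an element of $T$, contrary to Theorem \ref{GS}.
\end{proof}

\section{$F$-obstructions yield crossing orbitals} \label{cross:sec}

\begin{prop} \label{cross}
If $s$ is a witness for $(f,g)$, then the orbital $J$ of $G := \gen{f,g}$ which
contains $s$ is crossing.
\end{prop}

\begin{proof}
We use the notation of Section \ref{prelim:sec}.
Since $Dg = D$ and $Df$ meets $D$, the union of the $G$-translates of $D$ is an interval.
Being a $G$-invariant subinterval of $J$, it equals $J$.
Thus every orbit in $J$ meets $D$.

The maps $f$ and $\tilde f$ agree on $[s_0,s_1]$, and both are affine on
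$[s_1,s_{1+\epsilon}]$ for some $\epsilon > 0$.
Therefore one of the following holds:
\begin{itemize}
\item[(i)] $s_r f \geq s_{r+\alpha}$ for all $0 \leq r \leq 1+\epsilon$;
\item[(ii)] $s_r f \leq s_{r+\alpha}$ for all $0 \leq r \leq 1+\epsilon$.
\end{itemize}

Let $a < b$ be in $J$.
Choose $h_0,h_1 \in G$ and $q,p \in \R$ with $ah_0 = s_q$ and $bh_1 = s_p$,
and choose $0 < \delta \leq \epsilon$ with $s_{q+\delta} \leq bh_0$.
For real numbers $r$ and $r'$, write $r \rightsquigarrow r'$ if there is a $k \in G$ such that
$$s_r k = s_{r'} \qquad \textrm{and} \qquad s_{r+\delta}\, k \geq s_{r'+\delta}.$$
This relation is transitive, and the powers of $g$ show that $r \rightsquigarrow r+n$ for all $n \in \Z$.
For $0 \leq r \leq 1$, the element $f$ gives $r \rightsquigarrow r+\alpha$ in case (i),
and $f^{-1}$ gives $r+\alpha \rightsquigarrow r$ in case (ii).
So for one choice of $\beta \in \{\alpha,-\alpha\}$, we have $r \rightsquigarrow r+\beta$ for all $r \in \R$.
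As $\beta$ is irrational, the set $\{r \mid q \rightsquigarrow r\}$ is dense in $\R$.

Pick $r$ in this set with $p - \delta < r < p$, and so close to $p$ that $ah_1 < s_r$.
If $k \in G$ shows that $q \rightsquigarrow r$, then
$$ah_1 < s_r = ah_0k < s_p = bh_1 < s_{r+\delta} \leq s_{q+\delta}\,k \leq bh_0k.$$
Thus $h := h_0 k h_1^{-1}$ satisfies $a < ah < b < bh$.
\end{proof}

\section{Rigidity of crossing orbitals} \label{rigid:sec}

The crossing property enters the proof of Theorem \ref{rigid} only through the next lemma.

\begin{lem} \label{chain}
Let $J$ be a crossing orbital of $G \leq \PLoI$.
\begin{enumerate}
\item[(a)] If $W \subsetneq J$ is open and its $G$-translates are linearly ordered
by inclusion, then each component of $W$ has exactly one endpoint in $J$.
\item[(b)] Every $G$-orbit in $J$ is dense in $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(a,b)$ be a component of $W$. At least one of $a$ and $b$ is in $J$, since $W \neq J$.
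If both are, choose $h$ with $a < ah < b < bh$.
Then $ah \in W \setminus Wh$ and $b \in Wh \setminus W$, which is impossible.

For (b), apply (a) to the complement in $J$ of the closure of an orbit.
A component of this $G$-invariant set would be an initial or final segment of $J$,
and its endpoint in $J$ would be fixed by $G$.
Hence the complement is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
For $t \in I$, define a subgroup of $G$ and an open subset of $J$ by
$$A_t := \{a \in G' \mid \phi(a) \textrm{ fixes } [t,1] \textrm{ pointwise}\},
\qquad W_t := J \cap \supt A_t.$$
Since $h^{-1}A_t h = A_{t\phi(h)}$ for $h \in G$, we have
\begin{equation} \label{family}
W_t h = W_{t\phi(h)} \qquad \textrm{and} \qquad W_t \subseteq W_{t'} \textrm{ whenever } t \leq t'.
\end{equation}

We claim that $\emptyset \neq W_t \neq J$ for some $t$.
The hypothesis on the kernel of $\phi$ gives $W_0 = \emptyset$, so we may set
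$$u := \sup\{t \in I \mid W_t = \emptyset\}.$$
By \eqref{family}, $u$ is fixed by $\phi(G)$.
By Lemma \ref{germ}, each element of $\phi(G')$ is the identity near $u$.
If $u > 0$, then $A_u$ is therefore the union of the $A_t$ with $t < u$.
So, whether or not $u = 0$, we have $W_u = \emptyset$.

By Lemmas \ref{chain}(b) and \ref{nonabelian}, there is a $b \in G'$ which moves a point of $J$.
Since $b \in A_1$, we have $u < 1$.
Fix $t > u$ such that $\phi(b)$ is the identity on $[u,t]$.
Then $W_t \neq \emptyset$ by the definition of $u$.
If $a \in A_t$, then $\phi(a)$ and $\phi(b)$ preserve $[u,1]$ and have disjoint supports there.
Their commutator thus fixes $[u,1]$ pointwise, so the commutator of $a$ and $b$ lies in $A_u$.
Because $W_u = \emptyset$, this means that $a$ and $b$ commute on $J$.
Hence $A_t$ preserves $J \cap \supt(b)$ and fixes its infimum.
This infimum lies in $J$, by Lemma \ref{germ} applied to $G$ at the left endpoint of $J$.
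Thus $W_t \neq J$, proving the claim.

Fix this $t$.
By \eqref{family} and Lemma \ref{chain}(a), some component of $W_t$ is an initial or final
segment of $J$ with an endpoint $p \in J$.
Reversing the order on $J$ if necessary, assume that it is an initial segment.
If $h,k \in G$ and $ph < pk$, then $ph \in W_t k \setminus W_t h$.
So \eqref{family} gives
\begin{equation} \label{order}
ph < pk \quad \Longrightarrow \quad t\phi(h) < t\phi(k).
\end{equation}
The orbit of $p$ is dense in $J$, so for $x \in J$ we may define
$$\chi(x) := \sup\{t\phi(h) \mid h \in G \textrm{ and } ph < x\}.$$
Since $G$ and $\phi(G)$ act by increasing homeomorphisms,
$\chi(xh) = \chi(x)\phi(h)$ for all $h \in G$.
Given $x < y$ in $J$, choose $h,k \in G$ with $x < ph < pk < y$.
By \eqref{order}, $\chi(x) \leq t\phi(h) < t\phi(k) \leq \chi(y)$.
Thus $\chi$ is strictly monotone.
\end{proof}

\section{Consequences of the rigidity theorem} \label{main:sec}

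\begin{proof}[Proof of Theorem \ref{main}]
Inverting both $f$ and $g$ changes neither the hypothesis nor the conclusion,
so we may assume that $(f,g)$ has a witness $s$.
Let $\alpha$ and $s_r$ $(r \in \R)$ be as in \eqref{coords}, and let $J$ be the orbital
of $\gen{f,g}$ containing $s$.
Proposition \ref{cross} and Theorem \ref{rigid} provide a strictly monotone equivariant map
$\chi : J \to I$. Set
\begin{align*}
t_r &:= \chi(s_r), & (f_1,g_1) &:= (\phi(f),\phi(g)) && \textrm{if $\chi$ is increasing;} \\
t_r &:= \chi(s_{1+\alpha-r}), & (f_1,g_1) &:= (\phi(f)^{-1},\phi(g)^{-1}) && \textrm{if $\chi$ is decreasing.}
\end{align*}
In both cases $t_r$ is a strictly increasing function of $r$, and \eqref{coords} gives
$$t_r g_1 = t_{r+1} \quad (r \in \R), \qquad\qquad t_r f_1 = t_{r+\alpha} \quad (0 \leq r \leq 1).$$
As $t_0 < t_\alpha < t_1 < t_{1+\alpha}$, condition \eqref{config} holds for $f_1$, $g_1$, and $t_0$.
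For $0 \leq r < 1$, the associated circle map sends $t_r$ to $t_{r+\alpha}$ by the first clause
of \eqref{gamma} if $r + \alpha < 1$, and to $t_{r+\alpha-1}$ by the second clause otherwise.
In the first $n$ steps of the orbit of $t_0$, the second clause is therefore used
$\lfloor n\alpha \rfloor$ times, so the rotation number is $\alpha$.
Thus $t_0$ is a witness for $(f_1,g_1)$, and $(\phi(f),\phi(g))$ is an $F$-obstruction.

The last assertion of the theorem now follows from Proposition \ref{noF}.
\end{proof}

We close by recovering the dichotomy theorem of \cite{HM}, which was not needed above.
It is stated there for \emph{resolvable} orbitals, meaning those $J$ for which the sets
$J \cap \supt(h)$ $(h \in G)$ form a base of $J$.
Such an orbital is crossing: given $a < b$, multiply two elements with disjoint connected
neighborhoods of $a$ and $b$ containing their supports in $J$, chosen to move $a$ and $b$
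respectively to the right.

\begin{cor}
Let $J$ be a crossing orbital of $G \leq \PLoI$, and let $K_i$ $(i < n)$ be orbitals of $G$.
Some element of $G$ is nontrivial on $J$ and trivial on every $K_i$ if and only if
no $K_i$ admits a monotone $G$-equivariant surjection onto $J$.
\end{cor}

\begin{proof}
If $K_i$ admits such a surjection, then every element which is trivial on $K_i$ is trivial on $J$.
Conversely, suppose that every element which is trivial on $X := \bigcup_{i<n} K_i$ is trivial on $J$.
Let $\phi(h)$ agree with $h$ on $X$ and with the identity elsewhere, and let $\chi$ be given
by Theorem \ref{rigid}.
Reversing the order on $J$ if necessary, assume that $\chi$ is increasing.
Put $K := (\inf \chi(J), \sup \chi(J))$, and for $t \in K$ define
$\psi(t) := \sup\{x \in J \mid \chi(x) < t\}$.
Then $K$ is $\phi(G)$-invariant, and $\psi : K \to J$ is monotone and equivariant.
It is surjective since $\psi(\chi(x)) = x$.
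As $G$ fixes no point of $J$, the group $\phi(G)$ fixes no point of $K$.
Thus $K$ is an orbital of $\phi(G)$, and so is one of the $K_i$.
\end{proof}

\end{document}
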